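\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\pten}{\widehat{\otimes}_{\pi}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\INA}{\operatorname{INA}}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Countable support and optimal tensor representations]{Countable support and optimal tensor representations: an explicit renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

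\subjclass[2020]{46B28, 46B03, 46G10}
\keywords{projective tensor product; optimal representation; renorming; contact points}

\begin{abstract}
Jung proved that every infinite-dimensional Banach space has a renorming $Z$ such that the unit sphere of $Z\pten Z$ contains an affine homeomorphic copy of $\mathcal P([0,1])$ made of integral projective norm-attaining tensors, in which exactly the countably supported measures have an optimal series representation. We give a short proof, for real and complex scalars, with a norm defined by a formula. It rests on a norm on $\ell_2$ that dominates the Euclidean norm and agrees with it only on geometric sequences with real ratio. The equality case of the Cauchy--Schwarz inequality then attaches a real number to each term of an optimal series, and the measure is concentrated on these numbers. The new norm can be taken arbitrarily close to the original one.
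\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces over $\K=\mathbb R$ or $\mathbb C$. Following \cite{DJRR}, we write $\NA_\pi(X\pten Y)$ for the set of \emph{projective norm-attaining} tensors, those of the form
\begin{equation}\label{eq:NA}\tag{$\dagger$}
u=\sum_{n}\lambda_n\,x_n\otimes y_n,\qquad x_n\in B_X,\quad y_n\in B_Y,\quad \lambda_n\ge0,\quad \sum_n\lambda_n=\|u\|_\pi .
\end{equation}
A continuous version of this notion was introduced in \cite{ADGJR}. The set $\INA_\pi(X\pten Y)$ of \emph{integral projective norm-attaining} tensors consists of the Bochner integrals
\begin{equation}\label{eq:INA}\tag{$\dagger\dagger$}
u=\int_{B_X\times B_Y}x\otimes y\,d\mu(x,y)\qquad\text{with}\qquad \|\mu\|=\|u\|_\pi ,
\end{equation}
where $\mu$ is a finite positive measure on the norm-Borel sets. Such a measure is said to \emph{witness} $u$.

Discrete measures show that $\NA_\pi\subseteq\INA_\pi$, and \cite[Question~2.2]{ADGJR} asked whether the two classes always agree. Jung \cite{Jung} answered this in the negative with the two results below. Here $\mathcal P(K)$ is the set of Borel probability measures on a compact metric space $K$, with the weak-star topology, and a measure is \emph{countably supported} if some countable set has full measure.

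\begin{introthm}[Jung]\label{thm:main}
Let $X$ be an infinite-dimensional Banach space. There are an equivalent renorming $Z=(X,\tn{\cdot})$ and an affine homeomorphic embedding
\[
\Psi:\mathcal P([0,1])\to S_{Z\pten Z}
\]
with values in $\INA_\pi(Z\pten Z)$, such that $\Psi(\alpha)\in\NA_\pi(Z\pten Z)$ if and only if $\alpha$ is countably supported.
\end{introthm}

\begin{introcor}[Jung]\label{cor:main}
For this renorming, some tensor in $\INA_\pi(Z\pten Z)\setminus\NA_\pi(Z\pten Z)$ is witnessed by a nonatomic Radon probability measure.
\end{introcor}

The purpose of this note is to give a simpler proof. From \cite{Jung} we keep the idea of placing a moment curve $p$ along a basic sequence, averaging $p(t)\otimes p(t)$ against $\alpha$, and recovering $\alpha$ from its moments. We change the norm, and the bilinear form that norms these averages.

In \cite{Jung} the unit ball is a closed convex hull and the norming form has rank one. That form equals $1$ on $p(s)\otimes p(t)$ for all $s$ and $t$, so it does not detect the diagonal. One must therefore compute a face of the hull, identify the terms of an optimal series with product measures on $[0,1]^2$ by a Bochner--Fubini argument, and determine which product measures live on the diagonal. Our norming form is instead the Euclidean pairing, pulled back by an operator $T:X\to\ell_2$. The norm is given by a formula, chosen so that this pairing can equal $1$ on $B_Z\times B_Z$ only at vectors that $T$ maps to geometric sequences. Each term of an optimal series thus gives a point of the real line directly, and none of the three steps above is needed. Beyond standard facts on tensor products and Bochner integrals, we use only the existence of basic sequences and the Weierstrass approximation theorem.

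Testing an optimal series against a norming form is the criterion of \cite[Theorem~3.1]{DJRR}. Han, Kim, Mart\'in and Rueda Zoca combine that criterion with the equality case of H\"older's inequality in their own answer to the question, which concerns $\ell_p\pten\ell_q$ with $1<p,q<\infty$ and $1/p+1/q<1$ \cite[Example~2.7 and Corollary~4.9]{HKMRZ}. The link between optimal nuclear representations and contact points with an ellipsoid is classical in finite dimensions; see Pe{\l}czy\'nski and Tomczak-Jaegermann \cite{PT}. Also classical is the description of geometric sequences by vanishing $2\times2$ Hankel minors, of which we use a Hermitian variant. The results of \cite{Jung} on general measures on $[0,1]^2$ and on weak Borel structures are neither used nor reproved here.

Section~\ref{sec:norm} defines the norm. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and ends with the almost isometric version.

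\section{Geometric sequences and an explicit renorming}\label{sec:norm}

We first build a norm on $\ell_2$ with prescribed contact points, and then transfer it to $X$. Sequences are indexed by $k\geq0$, and in the real case complex conjugation is to be ignored.

\subsection{A norm on $\ell_2$}
For $-1<t<1$, consider the Euclidean unit vector
\[
g(t):=\sqrt{1-t^2}\,(1,t,t^2,\dots)\in\ell_2 .
\]
For $a\in\ell_2$, put
\[
D_{jk}(a):=a_{j+1}\overline{a_k}-a_j\overline{a_{k+1}},\qquad
N(a):=\Big(\|a\|_2^2+\sup_{j,k\ge0}|D_{jk}(a)|\Big)^{1/2}.
\]

\begin{lemma}\label{lem:contact}
The function $N$ is a norm on $\ell_2$, and $\|a\|_2\le N(a)\le\sqrt2\,\|a\|_2$. Moreover, $N(a)=\|a\|_2=1$ if and only if $a=\omega g(t)$ with $|\omega|=1$ and $-1<t<1$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $\K^2$ gives $|D_{jk}(a)|\le\|a\|_2^2$, and the two bounds follow. It also follows that, for $|\omega|=1$,
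\[
a\mapsto\|a\|_2^2+\operatorname{Re}\big(\omega D_{jk}(a)\big)
\]
is a nonnegative quadratic form on $\ell_2$, viewed as a real vector space. The square roots of these forms satisfy the triangle inequality, and hence so does their supremum over $j,k,\omega$, which is $N$. Clearly $N(\lambda a)=|\lambda|N(a)$ for $\lambda\in\K$.

Suppose that $N(a)=\|a\|_2=1$, so that every $D_{jk}(a)$ vanishes. Choose $k$ with $a_k\ne0$ and put $t:=\overline{a_{k+1}/a_k}$. Then $a_{j+1}=ta_j$ for all $j$, and the case $j=k$ shows that $t$ is real. Since $\|a\|_2=1$, we get $|t|<1$ and $a=\omega g(t)$ with $|\omega|=1$. Conversely, every $D_{jk}$ vanishes at such a vector.
\end{proof}

\subsection{The renorming of $X$}
Every infinite-dimensional Banach space $X$ contains a normalized basic sequence $(e_k)_{k\geq 0}$, and the coefficient functionals of such a sequence are uniformly bounded \cite[Theorem~1.a.5 and Section~1.b]{LT}. Let $e_k^*\in X^*$ be their norm-preserving extensions, and let $I:=[0,\frac14]$. Define a bounded operator $T:X\to\ell_2$ and a continuous curve $p:I\to X$ by
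\[
Tx:=\big(2^{-k}e_k^*(x)\big)_{k\ge0},\qquad
p(t):=\sqrt{1-t^2}\,\sum_{k=0}^\infty(2t)^ke_k .
\]
Then $Tp(t)=g(t)$ and $\|p(t)\|\le2$. The formula
\begin{equation}\label{eq:norm}
\tn{x}:=\max\big\{\tfrac12\|x\|,\;N(Tx)\big\}
\end{equation}
defines an equivalent norm on $X$, and $\tn{p(t)}=1$ for $t\in I$ by Lemma~\ref{lem:contact}. Set $Z:=(X,\tn{\cdot})$, and consider the bilinear form
\[
\mathcal A(x,y):=\sum_{k=0}^\infty (Tx)_k(Ty)_k\qquad(x,y\in Z).
\]
Observe that $\mathcal A(p(t),p(t))=1$ for all $t\in I$.

\begin{lemma}\label{lem:form}
If $x,y\in B_Z$, then $|\mathcal A(x,y)|\le1$. If in addition $\mathcal A(x,y)=1$, then $Tx=\omega g(t)$ and $Ty=\overline\omega g(t)$ for some $|\omega|=1$ and $-1<t<1$.
\end{lemma}

\begin{proof}
We have
\[
|\mathcal A(x,y)|\le\|Tx\|_2\,\|Ty\|_2,\qquad \|Tx\|_2\le N(Tx)\le1,\qquad \|Ty\|_2\le N(Ty)\le1 .
\]
If $\mathcal A(x,y)=1$, all these inequalities are equalities. Lemma~\ref{lem:contact} gives $Tx=\omega g(t)$. The unit vectors $Tx$ and $\overline{Ty}$ have inner product $1$, so they coincide.
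\end{proof}

\section{Optimal representations of the diagonal averages}\label{sec:proof}

The dilation $t\mapsto t/4$ induces an affine homeomorphism of $\mathcal P([0,1])$ onto $\mathcal P(I)$ under which countably supported measures correspond to each other. We may therefore work on $I$. As usual, a bounded bilinear form on $Z\times Z$ is regarded as a functional on $Z\pten Z$ of the same norm \cite[Section~2.2]{Ryan}.

\subsection{The embedding}
Define
\[
\Psi(\alpha):=\int_I p(t)\otimes p(t)\,d\alpha(t)\in Z\pten Z\qquad(\alpha\in\mathcal P(I)).
\]
For a Borel probability measure $\nu$ on $(-1,1)$, let
\[
m_k(\nu):=\int t^k(1-t^2)\,d\nu(t)\qquad(k\ge0).
\]
\emph{These numbers determine $\nu$.} Indeed, they determine the measure $(1-t^2)\,d\nu(t)$ by the Weierstrass theorem on $[-1,1]$, and $1-t^2>0$ on $(-1,1)$. They can be read from the tensor by means of the bounded bilinear forms $\mathcal B_k(x,y):=(Tx)_k(Ty)_0$: since $Tp(t)=g(t)$,
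\begin{equation}\label{eq:moments}
\mathcal B_k(\Psi(\alpha))=m_k(\alpha)\qquad(k\geq0).
\end{equation}

\begin{proposition}\label{prop:embedding}
The map $\Psi$ is an affine homeomorphic embedding of $\mathcal P(I)$ into $S_{Z\pten Z}$. Each $\Psi(\alpha)$ belongs to $\INA_\pi(Z\pten Z)$ and is witnessed by the image of $\alpha$ under the map $\gamma(t):=(p(t),p(t))$.
\end{proposition}

\begin{proof}
Clearly $\Psi$ is affine, and it is injective by \eqref{eq:moments}. Termwise integration gives
\[
\Psi(\alpha)=\sum_{j,k\ge0}2^{j+k}m_{j+k}(\alpha)\,e_j\otimes e_k .
\]
Each $m_k$ is weak-star continuous on $\mathcal P(I)$ and bounded there by $4^{-k}$, so the series converges uniformly and $\Psi$ is continuous. Since $\mathcal P(I)$ is compact, $\Psi$ is an embedding. By Lemma~\ref{lem:form} and $\tn{p(t)}=1$,
\[
1=\mathcal A(\Psi(\alpha))\le\|\Psi(\alpha)\|_\pi\le1 .
\]
Finally, the image measure $\mu$ is a probability measure concentrated on the compact set $\gamma(I)\subseteq B_Z\times B_Z$. The continuous map $(x,y)\mapsto x\otimes y$ is therefore $\mu$-Bochner integrable, and its integral is $\Psi(\alpha)$ by a change of variables. This is \eqref{eq:INA}.
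\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:embedding}, it remains only to decide when $\Psi(\alpha)$ is projective norm-attaining. If $\alpha=\sum_n\lambda_n\delta_{t_n}$, then $\Psi(\alpha)=\sum_n\lambda_n\,p(t_n)\otimes p(t_n)$ is a representation of the form \eqref{eq:NA}.

Conversely, let $\Psi(\alpha)=\sum_n\lambda_n\,x_n\otimes y_n$ be a finite or infinite sum with $x_n,y_n\in B_Z$, $\lambda_n>0$ and $\sum_n\lambda_n=1$. Applying $\mathcal A$ gives $1=\sum_n\lambda_n\mathcal A(x_n,y_n)$. As $|\mathcal A(x_n,y_n)|\le1$, this forces $\mathcal A(x_n,y_n)=1$ for every $n$. By Lemma~\ref{lem:form},
\[
Tx_n=\omega_ng(t_n),\qquad Ty_n=\overline{\omega_n}\,g(t_n),\qquad |\omega_n|=1,\quad -1<t_n<1 .
\]
Now \eqref{eq:moments} gives, for every $k\geq0$,
\[
m_k(\alpha)=\sum_n\lambda_n\mathcal B_k(x_n,y_n)=\sum_n\lambda_n\,t_n^k(1-t_n^2)=m_k\Big(\sum_n\lambda_n\delta_{t_n}\Big).
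\]
Hence $\alpha=\sum_n\lambda_n\delta_{t_n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\alpha$ be normalized Lebesgue measure on $I$. We have just shown that $\Psi(\alpha)\notin\NA_\pi(Z\pten Z)$. The curve $\gamma$ is injective because $g$ is, so it is a homeomorphism of $I$ onto $\gamma(I)$. The witnessing measure of Proposition~\ref{prop:embedding} is therefore Radon and nonatomic.
\end{proof}

\subsection{Two complements}

\begin{remark}
The norm in Theorem~\ref{thm:main} can be chosen arbitrarily close to the original one. Take $e_0\in S_X$ and $e_0^*\in S_{X^*}$ with $e_0^*(e_0)=1$, and a normalized basic sequence $(e_k)_{k\ge1}$ in $\ker e_0^*$. Extend its coefficient functionals to $X$ so that they vanish at $e_0$ and $C:=\sup_k\|e_k^*\|<\infty$. For $0<r\le\frac12$, use $I:=[0,r^2]$ and
\begin{gather*}
Tx:=\big(r^ke_k^*(x)\big)_{k\ge0},\qquad p(t):=\sqrt{1-t^2}\,\sum_{k=0}^\infty(t/r)^ke_k,\\
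\tn{x}:=\max\{(1-r)\|x\|,\,N(Tx)\}.
\end{gather*}
Again $Tp(t)=g(t)$ and $\tn{p(t)}=1$, and the proof goes through with $r$ in place of $\frac12$. Splitting off the coordinate $k=0$ of $Tx$ and using Lemma~\ref{lem:contact}, we get $N(Tx)\le\|x\|+\sqrt2\,C\frac{r}{1-r}\|x\|$. Thus
\[
(1-r)\|x\|\le\tn{x}\le(1+3Cr)\|x\|\qquad(x\in X),
\]
where $C$ does not depend on $r$.
\end{remark}

\begin{remark}
For $X=\ell_2$ no transfer is needed: the proof applies with $T$ the identity, $p=g$ and $Z=(\ell_2,N)$. In particular,
\[
\int_0^{1/4}g(t)\otimes g(t)\,dt\in\INA_\pi(Z\pten Z)\setminus\NA_\pi(Z\pten Z).
\]
\end{remark}

\end{document}
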